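# The strength of singularities in the inverse conductivity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary data for the planar conductivity equation can be turned into a sinogram whose first Born term is a Radon transform. We estimate the full nonlinear sinogram for all measurable conductivities bounded above and below, with no assumption on the size or geometry of their jumps. Up to logarithms, the energy of the Astala–Päivärinta scattering transform in large discs and the $L^2$ modulus of continuity of the conductivity control each other. Consequently, if the conductivity has any positive Sobolev regularity, then the filtered back-projection of the measured data has the same Sobolev exponent, in the range $(0,1]$. For example, the growth of the data gives the dimension of a fractal interface in an unknown background. Examples show that in this generality the Born error need not be smoother than the conductivity, and that back-projection can create false singularities of leading strength.

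## 1. Introduction

Electrical impedance tomography (EIT) seeks the conductivity of a body from voltages and currents measured on its surface. Conductivities met in practice jump across interfaces, and these may be nested, irregular, and surrounded by material that is itself rough.

Greenleaf, Lassas, Santacesaria, Siltanen and Uhlmann [12] showed how to convert planar EIT data into a sinogram whose first Born term is a derivative of the Radon transform of the coefficient. What is measured, however, includes scattering of all orders. They described the second and third order terms under a conormal prior, and ended by asking for function space estimates that require no extra smoothness of the coefficient. In this paper we prove such estimates, in both directions, for the full nonlinear data.

Let $\Omega$ be the unit disc in $\mathbb C$, and let $\sigma$ be measurable, with

$$K^{-1}\le\sigma\le K,\qquad \sigma=1\ \text{ outside }\Omega. \tag{1.1}$$

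The data are the Dirichlet-to-Neumann map $\Lambda_\sigma$ of the equation $\nabla\cdot\sigma\nabla u=0$ in $\Omega$. Put $\mu=(1-\sigma)/(1+\sigma)$. For $k\in\mathbb C$, Astala and Päivärinta [3] constructed complex geometrical optics (CGO) solutions of

$$\bar\partial f_\pm=\pm\mu\,\overline{\partial f_\pm},\qquad f_\pm(z,k)=e^{ikz}\Big(1+\frac{b_\pm(k)}z+O(|z|^{-2})\Big). \tag{1.2}$$

They showed that $\Lambda_\sigma$ determines these solutions outside $\Omega$, and hence determines the *scattering transform*

$$\tau(k)=\tfrac12\big(\overline{b_+(k)}-\overline{b_-(k)}\big).$$

After the boundary averaging and parity subtraction of [12], and up to normalization, the *sinogram* is

$$\mathbf s(t,e^{i\vartheta})=\int_{\mathbb R}e^{-it\rho}\,\overline{\tau(\rho e^{i\vartheta})}\,d\rho .$$

Write $e_k(z)=e^{i(kz+\bar k\bar z)}$ and $\hat v(k)=\int e_{-k}v\,d^2z$. The linearization of $\bar\tau$ at $\mu=0$ is $-i\pi^{-1}\bar k\hat\mu$. The *filtered back-projection* of the measured sinogram is therefore the distribution $\tilde\mu$ with

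$$\widehat{\tilde\mu}(k)=i\pi\,\overline{\tau(k)}/\bar k . \tag{1.3}$$

We measure the data and the conductivity by

$$N(R)=\int_{|k|<R}|\tau(k)|^2\,d^2k,\qquad \varpi(t)=\sup_{|a|\le t}\|\log\sigma(\cdot+a)-\log\sigma\|_{L^2(\mathbb C)} .$$

**Theorem 1.1.** *There is a constant $C=C(K)$ such that, for every $\sigma$ satisfying (1.1), every $R\ge2$ and every $r\ge1$,*

$$N(R)\le C(\log R)^{1/2}\,R\varpi(1/R)\big(1+R\varpi(1/R)\big), \tag{1.4}$$

$$\varpi(1/r)\le \frac Cr\,N(2R)^{1/2}+C(\log R)^4\,\varpi(1/R). \tag{1.5}$$

Apart from the logarithms, these are the inequalities that Plancherel's theorem gives for the linearized data. They imply that the nonlinear sinogram has the smoothness that Radon transform theory predicts.

**Theorem 1.2.** *Let $\sigma$ satisfy (1.1), let $0<s\le1$, and consider the statements*

(a) *$\mu\in H^\alpha(\mathbb C)$ for every $\alpha\in(0,s)$;*

(b) *$\int|k|^{2\alpha-2}|\tau(k)|^2\,d^2k<\infty$ for every $\alpha\in(0,s)$.*

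*Then (a) implies (b). If $\mu\in H^\varepsilon$ for some $\varepsilon>0$, then (b) implies (a). The integral in (b) is finite if and only if $\tilde\mu\in H^\alpha(\mathbb C)$, and if and only if $\mathbf s\in L^2(\mathbb S^1;H^{\alpha-1/2}(\mathbb R))$.*

The number $\varepsilon$ and the $H^\varepsilon$ norm need not be known.

**Corollary 1.3.** *If $\varpi(t)\asymp t^s$ as $t\to0$, with $0<s<1$, then for large $R$*

$$R^{2-2s}(\log R)^{-10/s}\lesssim N(R)\lesssim R^{2-2s}(\log R)^{1/2}.$$

As an example, suppose that $\log\sigma=c\,1_D+\phi_1$ with $c\ne0$, and that

$$\sup_{|a|\le t}|D\,\triangle\,(D+a)|\asymp t^{2-d},\qquad 1\le d<2 .$$

Let the background $\phi_1$ be any bounded function in $H^\alpha$, $\alpha>1-d/2$, supported in $\Omega$. Then $\log N(R)/\log R\to d$. For a set of finite perimeter $d=1$, and for the Koch snowflake $d=\log4/\log3$. When $d>1$, the background may itself jump across smooth curves that surround $D$.

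Results on recovery of singularities are usually proved by showing that the Born error is smoother than the coefficient. That route is closed here, and Theorem 1.2 cannot be localized.

**Theorem 1.4.** (a) *For each $0<s<1$ there are conductivities with $\mu\in C^s$, of arbitrarily small norm, such that $\tilde\mu-\mu\notin H^s$.*

(b) *There are a conductivity with $\mu\in C^s$ for all $s<1$, and an open disc $D\subset\Omega$ on which $\sigma\equiv1$, such that $\tilde\mu\notin H^1(D)$.*

The proof of Theorem 1.1 uses no Born series. It rests on three ideas.

(i) A trace formula expresses $N$ through the phases of the CGO solutions. These phases satisfy a first order equation to which a velocity averaging argument applies. This gives (1.4).

(ii) The derivative of $N$ with respect to the Schrödinger potential of $\sigma$ is given by the diagonal of a Faddeev Green function. That Green function is the free one composed with a quasiconformal map, and its diagonal can be estimated in terms of $\varpi$ alone.

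(iii) We deform $\sigma$ so that $N$ drops by about $r^2\varpi(1/r)^2$. Since $N$ cannot become negative, it must have been at least that large. This gives (1.5).

### 1.1. Ill-posedness and earlier work

Computing $\tau(k)$ from $\Lambda_\sigma$ is exponentially unstable in $|k|$, and our results concern exact data. The stability theorems of Clop, Faraco and Ruiz [9] and of Faraco and Prats [10] assume an a priori bound on an integral modulus of continuity such as $\varpi$. Theorem 1.2 says that the exponent in such a bound is visible in the size of the data.

The closest earlier result is the nonlinear Plancherel identity

$$\int|\tau|^2\,d^2k=\tfrac1{16}\int|\nabla\log\sigma|^2\,d^2z .$$

For smooth coefficients it goes back to Beals and Coifman [5]. It was extended in [7], [1] and [8], and was proved for $\log\sigma\in H^1$ by Nachman, Regev and Tataru [16]. All these works need a full derivative of $\sigma$ in $L^2$, which excludes jumps.

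For general conductivities one has the bound $|\tau|\le1$ from [3], the approximation results of [14], and the computations of [4]. The papers [9] and [10] estimate the growth of the CGO solutions in terms of a modulus of continuity. We know of no earlier theorem that recovers a Sobolev exponent below one from the size of $\tau$. In one dimension, a counterpart is the Szegő-type theorem of Bessonov and Denisov [6].

Several of our tools come from other sources. The resolvent identities in Section 3 belong to the standard $\bar\partial$-method [5, 15]. Mollifying the conductivity at a scale tied to the frequency was used in [17]. The argument of Section 4 is a version of the averaging lemma of [11]. Lemma 5.4 uses the classical similarity principle. The diagonal Green function plays a central part in the work of Killip and Vişan on rough solutions of KdV [13].

## 2. CGO solutions and a change of gauge

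We write $B_r$ for the disc of radius $r$ about the origin, and $\langle z\rangle=(1+|z|^2)^{1/2}$. The Cauchy and Beurling transforms are

$$Pg(z)=\frac1\pi\int\frac{g(w)}{z-w}\,d^2w,\qquad S=\partial P .$$

Constants $C$ and $c$ depend only on $K$ unless we say otherwise. A quasiconformal map is *principal* if it is conformal near infinity and equals $z+O(1/z)$ there.

We use the following known facts, for conductivities with values in $[K^{-1},K]$ that equal $1$ outside $B_3$.

**(F1)** [3, Thm. 4.2 and Sec. 7]. Problem (1.2) has a unique solution. For $k\neq0$ it has the form $f_\pm=e^{ik\Phi_\pm}$, with $\Phi_\pm$ principal and $K$-quasiconformal. In particular $|b_\pm(k)|\le C|k|$, by the area theorem.

**(F2)** [2, Cor. 18.1.2]. The function $u(z,k)=\operatorname{Re}f_++i\operatorname{Im}f_-$ is the only solution of $\nabla\cdot\sigma\nabla u=0$ in $\mathbb C$ with $e^{-ikz}u\to1$ at infinity.

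**(F3)** [2, Chs. 3 and 5]. The principal $K$-quasiconformal maps that are conformal outside $B_3$ form a compact family. On $B_4$ they satisfy

$$c|z-y|^K\le|\Phi(z)-\Phi(y)|\le C|z-y|^{1/K}.$$

**(F4)** [2, Chs. 4 and 5]. Let $\kappa=(K^2-1)/(K^2+1)$. There is $p\in(4/3,2)$, with conjugate exponent $p'$, such that $I-\nu S$ has a uniformly bounded inverse on $L^p$, $L^2$ and $L^{p'}$ whenever $|\nu|\le\kappa$. Also $P:L^p\to L^{p^*}$ is bounded, where $p^*=2p/(2-p)>4$. Cutting off, and using the Sobolev embedding, one sees that solutions of $\bar\partial h=\nu\partial h+\beta$ satisfy

$$\|\nabla h\|_{L^2(B_r)}\le C\big(r^{-1}\|h\|_{L^2(B_{2r})}+\|\beta\|_{L^2(B_{2r})}\big), \tag{2.1}$$

$$\|h\|_{L^\infty(B_r)}\le C\big(r^{-1}\|h\|_{L^2(B_{2r})}+r^{1-2/p'}\|\beta\|_{L^{p'}(B_{2r})}\big). \tag{2.2}$$

**(F5)** (De Giorgi, Meyers.) There is $p_1>2$ such that, for a solution $v$ of $\nabla\cdot\sigma\nabla v=0$ in a disc, the $L^1$ norm of $v$ controls $\|v\|_{L^\infty}$ and $\|\nabla v\|_{L^{p_1}}$ on any smaller concentric disc.

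**Lemma 2.1.** *If $\sigma_n\to\sigma$ almost everywhere within this class, then $\tau_n(k)\to\tau(k)$ for every $k$.*

*Proof.* By (F1) and (F3), a subsequence of $f_{\pm,n}$ converges locally uniformly, and weakly in $W^{1,2}_{\rm loc}$. Since $\mu_n\to\mu$ in $L^2$, the limit solves (1.2), so it equals $f_\pm$. Hence the coefficients $b_{\pm,n}(k)$ converge. ∎

Mollifying $\log\sigma$ preserves $K$ and changes $\varpi$ by a uniformly small amount. By Lemma 2.1 and dominated convergence, it therefore suffices to prove Theorem 1.1 for smooth $\sigma$ equal to $1$ outside $B_2$.

**In Sections 3–5, $\sigma$ is smooth and equals $1$ outside $B_3$.** No constant $C$ will depend on its derivatives.

The next identity treats the slowly varying part of $\sigma$ as a potential and the remainder as a Beltrami coefficient. Write $\sigma=e^{2\phi}$. Let $\sigma_0=e^{2\phi_0}$ be a second smooth conductivity with values in $[K^{-1},K]$, and put

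$$q=\bar\partial\phi_0,\qquad \gamma=\frac{\sigma_0-\sigma}{\sigma_0+\sigma}.$$

Then $|\gamma|\le\min(\kappa,|\phi-\phi_0|)$.

**Lemma 2.2.** *Let $U$, $\tilde U$ and $X$ be real, with $\partial_1\tilde U=-\sigma\partial_2U$ and $\partial_2\tilde U=\sigma\partial_1U+X$. Then $W=\sigma_0^{1/2}U+i\sigma_0^{-1/2}\tilde U$ satisfies*

$$\bar\partial W=q\overline W+\gamma\big(\overline{\partial W}-qW\big)-\tfrac12\sigma_0^{-1/2}(1+\gamma)X. \tag{2.3}$$

*Proof.* We have $\bar\partial\tilde U=i\sigma\bar\partial U+iX/2$. Hence

$$\bar\partial W-q\overline W=\sigma_0^{-1/2}\big((\sigma_0-\sigma)\bar\partial U-X/2\big),$$

$$\overline{\partial W}-qW=\sigma_0^{-1/2}\big((\sigma_0+\sigma)\bar\partial U+X/2\big).$$

Subtract $\gamma$ times the second line from the first. ∎

## 3. A trace formula and its derivative

For $k\ne0$, Faddeev's fundamental solution of $-\Delta$ is

$$G^0_k(z)=\frac1{2\pi}\operatorname{Re}E_1(-ikz),$$

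where $E_1$ is the exponential integral. It is real, and $G_k^0(z)+\frac1{2\pi}\log|kz|$ is an entire harmonic function of $kz$. Moreover,

$$\partial_zG_k^0=-\frac{e^{ikz}}{4\pi z},\qquad \partial_kG^0_k=-\frac{e^{ikz}}{4\pi k}, \tag{3.1}$$

$$G_k^0(z)=\frac1{2\pi}\operatorname{Re}\frac{ie^{ikz}}{kz}+O\big(|e^{ikz}||z|^{-2}\big)\quad\text{as }z\to\infty . \tag{3.2}$$

We also write $G^0_k$ for convolution with this function.

Let $V=\sigma^{-1/2}\Delta\sigma^{1/2}$. The operator $I+G_k^0V$ is invertible on $L^2(B_3)$. This is due to Nachman [15], and it follows from the Fredholm alternative, (3.2) and (F2). For the same reason,

$$(I+G^0_kV)^{-1}e^{ikz}=\sigma^{1/2}u(\cdot,k).$$

Put $T_k=V(I+G^0_kV)^{-1}$, and define the real kernel

$$G_k(x,y)=\sigma(x)^{-1/2}\,\big(G_k^0-G_k^0T_kG_k^0\big)(x,y)\,\sigma(y)^{-1/2}.$$

Then $-\nabla\cdot\sigma\nabla G_k(\cdot,y)=\delta_y$. Let $U$ be either $G_k(\cdot,y)$ or $\int G_k(\cdot,y)F(y)\,d^2y$, with $F$ bounded and compactly supported. Near infinity, $U$ is the convolution of $G^0_k$ with a compactly supported measure, so

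$$|U|+|\nabla U|=O\big(|e^{ikz}|/|z|\big). \tag{3.3}$$

The transpose of $G_k^0$ is $G^0_{-k}$, and $\partial_kG_k^0$ has rank one by (3.1). The resolvent identity therefore gives

$$\partial_kG_k(x,y)=-\frac{u(x,k)\,u(y,-k)}{4\pi k}.$$

Integrating along a ray, we obtain

$$H_k(x,y):=G_k(x,y)-G_{2k}(x,y)=\frac1{2\pi}\int_1^2\operatorname{Re}\big[u(x,\rho k)\,u(y,-\rho k)\big]\frac{d\rho}\rho . \tag{3.4}$$

Thus $H_k$ is smooth and solves the conductivity equation in each variable. When $\sigma\equiv1$, its value on the diagonal is $\ell:=\frac{\log2}{2\pi}$.

We work with the average

$$\mathcal N(R)=\int_R^{2R}N(\rho)\,\frac{d\rho}\rho ,$$

which lies between $N(R)\log2$ and $N(2R)\log 2$.

**Proposition 3.1.** *We have*

$$\mathcal N(R)=\frac i4\int_{R<|k|<2R}\big(b_+(k)+b_-(k)\big)\frac{d^2k}{\bar k}. \tag{3.5}$$

*For a smooth family $\sigma_t$ of such conductivities, with potentials $V_t$,*

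$$\frac d{dt}\mathcal N_t(R)=\frac14\int_0^{2\pi}\!\!\int\dot V_t(x)\,\sigma_t(x)\,H_{t,Re^{i\vartheta}}(x,x)\,d^2x\,d\vartheta . \tag{3.6}$$

*Proof.* Put

$$A(k)=\int e^{-ikz}\,T_ke^{ikz}\,d^2z,\qquad \mathbf t(k)=\int e^{i\bar k\bar z}\,T_ke^{ikz}\,d^2z .$$

Comparing the expansion of $u$ given by (3.2) with the one given by (1.2), we find

$$A=2\pi ik\,(b_++b_-),\qquad \mathbf t=-4\pi i\bar k\,\tau .$$

The operator $T_k$ is real and $\bar\partial_kT_k=-T_k(\bar\partial_kG_k^0)T_k$. By (3.1), $\bar\partial_kA=|\mathbf t|^2/(4\pi\bar k)$. Hence

$$\bar\partial_k(b_++b_-)=-2i|\tau|^2\qquad(k\ne0).$$

Since $b_\pm$ are bounded near $k=0$, Stokes' theorem yields

$$N(\rho)=\frac i4\int_0^{2\pi}k\,(b_++b_-)\,d\vartheta=\frac1{8\pi}\int_0^{2\pi}A(k)\,d\vartheta,\qquad k=\rho e^{i\vartheta}.$$

This gives (3.5).

Next, $\dot T_k=(I+VG_k^0)^{-1}\dot V(I+G_k^0V)^{-1}$, so

$$\dot A(k)=\int\dot V\sigma\,u(\cdot,k)\,u(\cdot,-k)\,d^2x .$$

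Take real parts, integrate in $\rho$ and $\vartheta$, and use (3.4) to get (3.6). ∎

## 4. Averages of the phase and decay of the data

We now prove (1.4). Put $M=R\varpi(1/R)$, and let $\phi_0$ be the mollification of $\phi$ at scale $1/R$. Then $q$ and $\gamma$ are supported in $B_4$, and

$$\|q\|_2+R\|\gamma\|_2\le CM .$$

Let $R\le|k|\le2R$, and apply Lemma 2.2 with $U+i\tilde U=f_+$ and $X=0$. Since $\operatorname{Re}(W\overline{f_+})>0$, (F1) allows us to write $W=e^{ikz+h}$. Here $h$ is holomorphic outside $B_4$, and $h=b_+/z+O(|z|^{-2})$.

In terms of the unimodular function $Z=\overline W/W$, equation (2.3) reads

$$\bar\partial h=(q-i\bar k\gamma)Z+\gamma\big(Z\,\overline{\partial h}-q\big). \tag{4.1}$$

Since $\|\partial h\|_2=\|\bar\partial h\|_2$ and $|\gamma|\le\kappa<1$, it follows that $\|\nabla h\|_2\le CM$. Also $b_+=\pi^{-1}\int\bar\partial h$, so

$$\Big|b_+(k)-\frac1\pi\int(q-i\bar k\gamma)Z\,d^2z\Big|\le C\,\frac{M^2}R. \tag{4.2}$$

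The main term in (4.2) becomes small after averaging in $k$.

**Lemma 4.1.** *If $|\eta|\le1$, then*

$$\Big\|\int_{R<|k|<2R}\eta(k)Z(\cdot,k)\,d^2k\Big\|_{L^2(B_4)}\le CR(\log R)^{1/2}(1+M).$$

*Proof.* Differentiating $Z$ gives $(\partial+ik)Z=Z\big(\overline{\bar\partial h}-\partial h\big)$. Fix a cutoff $\chi$ equal to $1$ on $B_4$, and let $v_k=\chi Z(\cdot,k)$. The symbol of $\partial+ik$ is $i(\xi+k)$, so

$$\int(1+|\xi+k|)^2\,|\hat v_k(\xi)|^2\,d^2\xi\le C(1+M)^2 .$$

For each $\xi$ we have $\int_{|k|<2R}(1+|\xi+k|)^{-2}\,d^2k\le C\log R$. By the Cauchy–Schwarz inequality,

$$\Big|\int\eta\,\hat v_k(\xi)\,d^2k\Big|^2\le C\log R\int_{R<|k|<2R}(1+|\xi+k|)^2\,|\hat v_k(\xi)|^2\,d^2k .$$

Integrate in $\xi$. ∎

Insert (4.2) into (3.5), and use Lemma 4.1 with $\eta=R/\bar k$ and with $\eta=1$. The contribution of $b_+$ is at most

$$CM^2+CM(\log R)^{1/2}(1+M).$$

Replacing $\sigma$ by $1/\sigma$ gives the same bound for $b_-$. This proves (1.4).

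## 5. Analysis of the Green function

This section is devoted to the following estimate.

**Proposition 5.1.** *If $|k|=R\ge2$, then*

$$\big\|\sigma(x)H_k(x,x)-\ell\big\|_{L^2(B_3)}\le C(\log R)^4\,\varpi(1/R).$$

We first prove a crude bound that holds at every point. We then prove a sharper bound near points around which $\sigma$ oscillates little.

### 5.1. A bound at every point

**Lemma 5.2.** *For each $k\neq0$ and each $y$ there is a principal $K$-quasiconformal map $\Phi$, conformal outside $B_3$, such that*

$$G_k(z,y)=G_k^0\big(\Phi(z)-\Phi(y)\big).$$

*Consequently $|H_k(y,y)|\le C\log R$ for $y\in B_3$ and $|k|=R\ge2$.*

*Proof.* Let $U=G_k(\cdot,y)$, and let $\tilde U$ be a local conjugate of $U$, as in Lemma 2.2 with $X=0$. Then $f=U+i\tilde U$ satisfies $\bar\partial f=\nu\,\partial f$, where

$$\nu=\mu\,\bar\partial U/\partial U,$$

and $\nu=0$ where $\nabla U=0$. This coefficient is single valued. Let $\Phi$ be the principal map with Beltrami coefficient $\nu$.

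By the Stoilow factorization, $U^*=U\circ\Phi^{-1}$ is harmonic away from $w_0=\Phi(y)$. It tends to $+\infty$ at $w_0$, so by Bôcher's theorem it has a logarithmic pole there. Its conjugate has period $-1$ around $w_0$, because $\tilde U$ has period $-1$ around $y$. Thus $U^*+\frac1{2\pi}\log|w-w_0|$ is harmonic near $w_0$.

The function $U^*$ inherits (3.3). Hence $e^{-ikw}\partial U^*$ is meromorphic, has one simple pole, and vanishes at infinity. Liouville's theorem and (3.1) give $\partial U^*=\partial G^0_k(\cdot-w_0)$. Both $U^*$ and $G_k^0(\cdot-w_0)$ are real and tend to zero along a ray on which $e^{ikw}$ decays. They are therefore equal.

On the circle $|z-y|=R^{-K}$, (F3) gives

$$cR^{1-K^2}\le R\,|\Phi(z)-\Phi(y)|\le C .$$

So $|G_k(z,y)|\le C\log R$ on this circle, and the same holds for $G_{2k}$. Apply the maximum principle to $H_k(\cdot,y)$. ∎

### 5.2. Good points

For the rest of this section we use $ikz$ as the spatial variable. Then $\sigma=1$ outside $B_{3R}$, and the two spectral parameters that occur in $H=H_k$ correspond to the exponentials $e^{\lambda z}$, $\lambda=1,2$.

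Let $\phi_0$ be the mollification of $\phi$ at unit scale, and put

$$Q=|\phi-\phi_0|+|\nabla\phi_0|,\qquad J=1+\log R .$$

Then $Q\le C$, $Q$ is supported in $B_{4R}$, and

$$\|Q\|_2\le CR\,\varpi(1/R), \tag{5.1}$$

where $\varpi$ still refers to the original variable. For $y\in B_{4R}$ define

$$\Lambda(y)=\sup_{r\ge1}\,r^{-1}\|Q\|_{L^2(B(y,r))}.$$

Up to a constant, the supremum can be restricted to dyadic $r\le16R$. Bounding it by the sum over these radii gives

$$\int_{B_{4R}}\Lambda^2\,d^2y\le CJ\|Q\|_2^2 . \tag{5.2}$$

Call $y$ *good* if $\Lambda(y)\le\varepsilon_0J^{-2}$, where $\varepsilon_0=\varepsilon_0(K)\in(0,1)$ is small. Fix a good point, translate it to the origin, and write $\Lambda$ for $\Lambda(y)$. After the translation, $Q$ is supported in $B_{8R}$.

Let $c_0$ be the mean of $\phi_0$ on $B_1$, and let $\Sigma=e^{2c_0}$. Poincaré's inequality, applied on successive dyadic discs, gives

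$$\|\phi_0-c_0\|_{L^2(B_r)}\le Cr^2\Lambda\qquad(r\ge1). \tag{5.3}$$

**Lemma 5.3.** *Suppose that $|\nu|\le\min(\kappa,Q)$ and $|\beta|\le CQ$. Let $h=P(I-\nu S)^{-1}\beta$, so that $\bar\partial h=\nu\partial h+\beta$, and let $c_1$ be the mean of $h$ on $B_1$. If $\varepsilon_0$ is small enough, then for all $r\ge1$*

$$\|h-c_1\|_{L^2(B_r)}\le Cr^2J\Lambda,\qquad \|h-c_1\|_{L^\infty(B_r)}\le r/4 .$$

*Proof.* Let $a=\sup_{r\ge1}r^{-1}\|\nabla h\|_{L^2(B_r)}$, which is finite, and let $g=\bar\partial h$. We have $|g|\le CQ(1+|\nabla h|)$ and $Q^4\le CQ^2$. Hölder's inequality gives

$$\|g\|_{L^{4/3}(B_r)}\le Cr^{3/2}\Theta,\qquad \Theta=\Lambda+\Lambda^{1/2}a .$$

Split $h=P(g1_{B_{4r}})+P(g1_{\mathbb C\setminus B_{4r}})$. By Young's inequality, the first term has norm at most $Cr^2\Theta$ in $L^2(B_{2r})$. The second is holomorphic in $B_{2r}$, with derivative bounded by

$$C\int_{|w|>4r}\frac{|g(w)|}{|w|^2}\,d^2w\le CJ\Theta,$$

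because at most $CJ$ dyadic annuli meet the support of $g$. Hence $h$ is within $Cr^2J\Theta$ of a constant in $L^2(B_{2r})$.

By (2.1), $a\le CJ(\Lambda+\Lambda^{1/2}a)$. Since $J\Lambda^{1/2}\le\varepsilon_0^{1/2}$, we can absorb the last term and obtain $a\le CJ\Lambda$. The first claim now follows as in (5.3). By (2.2),

$$\|h-c_1\|_{L^\infty(B_r)}\le Cr\big(J\Lambda+\Lambda^{2/p'}\big),$$

which gives the second. ∎

**Lemma 5.4.** *Let $\lambda\in\{1,2\}$, and let $G$ and $G^0$ be the corresponding Green functions of $\sigma$ and of the Laplacian. If $F$ is supported in $B_4$, then*

$$\|\Sigma\,GF-G^0F\|_{L^2(B_4)}\le CJ\Lambda\,\|F\|_\infty .$$

*Proof.* We may take $F$ real with $|F|\le1$. Put $U=GF$ and, for $z=x_1+ix_2$,

$$X(z)=\int_{-\infty}^{x_1}F(t+ix_2)\,dt,\qquad \tilde U(z)=-\int_{-\infty}^{x_1}(\sigma\partial_2U)(t+ix_2)\,dt .$$

The second integral converges by (3.3). Since $-\nabla\cdot\sigma\nabla U=F$, these functions satisfy the hypotheses of Lemma 2.2. By (3.3) again, $m=e^{-\lambda z}W$ tends to zero at infinity.

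The function $X$ is bounded and is supported in the half-strip $x_1\ge-4$, $|x_2|\le4$. Hence

$$Y=-\tfrac12Xe^{-\lambda z}\quad\text{satisfies}\quad|Y|\le Ce^{-|z|}.$$

Equation (2.3) becomes

$$\bar\partial m=e^{\lambda(\bar z-z)}\big(\gamma\,\overline{\partial m}+(q+\lambda\gamma)\overline m\big)-\gamma qm+e^{-\phi_0}(1+\gamma)Y .$$

Absorb the unimodular ratios $\overline{\partial m}/\partial m$ and $\overline m/m$ into the coefficients, taking each to be zero where its denominator vanishes. This gives

$$\bar\partial m=\nu\,\partial m+\beta m+e^{-\phi_0}(1+\gamma)Y,$$

with $\nu$ and $\beta$ as in Lemma 5.3. Let $h$ and $c_1$ be given by that lemma, and put

$$\Psi=h-c_1+\phi_0-c_0,\qquad n=e^{c_0+c_1-h}\,m .$$

Then $\bar\partial n-\nu\partial n=e^{-\Psi}(1+\gamma)Y$, and $n\to0$ at infinity. By Liouville's theorem for quasiregular maps,

$$n=P(I-\nu S)^{-1}\big[e^{-\Psi}(1+\gamma)Y\big].$$

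We also have $\Sigma U=\operatorname{Re}(e^{\lambda z}e^{h-c_1+c_0-\phi_0}n)$. The same argument with $\sigma\equiv1$ gives $G^0F=\operatorname{Re}(e^{\lambda z}PY)$.

To compare $n$ with $PY$, write

$$n-PY=P(I-\nu S)^{-1}\Big[\big(e^{-\Psi}(1+\gamma)-1\big)Y+\nu\,SY\Big]. \tag{5.4}$$

By Lemma 5.3, the first term in brackets is bounded by

$$Ce^{-3|z|/4}\big(|h-c_1|+|\phi_0-c_0|+Q\big).$$

Summing over dyadic annuli and using (5.3), we see that its $L^p$ norm is at most $CJ\Lambda$.

For the second term, note that $\langle z\rangle^{3p^*/2}$ is a Muckenhoupt $A_{p^*}$ weight, because $p^*>4$. Therefore

$$\|\nu\,SY\|_p\le\|\langle z\rangle^{-3/2}Q\|_2\,\|\langle z\rangle^{3/2}SY\|_{p^*}\le C\Lambda .$$

By (5.4) and (F4), $\|n-PY\|_{p^*}\le CJ\Lambda$.

On $B_4$, the functions $PY$ and $e^{h-c_1+c_0-\phi_0}$ are bounded, and the second differs from $1$ by at most $CJ\Lambda$ in $L^2$. The lemma follows. ∎

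### 5.3. Restriction to the diagonal

**Lemma 5.5.** *At a good point, $\|\sigma(x)H(x,x)-\ell\|_{L^2(B_1)}\le CJ\Lambda$.*

*Proof.* Let $\tilde H=\Sigma H$, and let $H^0$ be the corresponding kernel for $\sigma\equiv1$. Lemma 5.4 gives

$$\Big\|\int(\tilde H-H^0)(\cdot,w)F(w)\,d^2w\Big\|_{L^2(B_4)}\le CJ\Lambda\,\|F\|_\infty \tag{5.5}$$

for $F$ supported in $B_4$.

*A bound for the gradient.* Recall that $J\Lambda\le1$, and that $\tilde H$ solves the conductivity equation in each variable. Apply (F5) in the first variable and take the supremum over $|F|\le1$. This gives $\|\tilde H(x,\cdot)\|_{L^1(B_4)}\le C$ for $x\in B_3$. Applying (F5) in the second variable, we get

$$\|\tilde H(x,\cdot)\|_{L^\infty(B_2)}+\|\nabla_w\tilde H(x,\cdot)\|_{L^{p_1}(B_2)}\le C\qquad(x\in B_3).$$

For fixed $w$, the function $\nabla_w\tilde H(\cdot,w)$ is also a solution. So (F5) and Fubini's theorem show that

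$$\Xi(w)=\sup_{x\in B_1}|\nabla_w\tilde H(x,w)|\quad\text{satisfies}\quad\|\Xi\|_{L^{p_1}(B_2)}\le C .$$

*An approximate mean value property.* Let $\theta$ be a smooth radial probability density supported in $B_1$. Let $\Gamma$ be the compactly supported solution of $\Delta\Gamma=\delta_0-\theta$. It is supported in $\overline{B_1}$, and $|\nabla\Gamma(z)|\le C/|z|$. If $\nabla\cdot\sigma\nabla v=0$, then $\nabla\Gamma*(\sigma\nabla v)=0$, and hence

$$v-\theta*v=\nabla\Gamma*\big((1-\sigma/\Sigma)\nabla v\big).$$

Take $v=\tilde H(x,\cdot)$ and evaluate at $x\in B_1$:

$$\Big|\tilde H(x,x)-\int\tilde H(x,w)\,\theta(x-w)\,d^2w\Big|\le C\int_{B_2}\frac{|1-\sigma(w)/\Sigma|\;\Xi(w)}{|x-w|}\,d^2w . \tag{5.6}$$

By (5.3), $\|1-\sigma/\Sigma\|_{L^2(B_2)}\le C\Lambda$. The numerator in (5.6) thus has norm at most $C\Lambda$ in some $L^{p_2}$ with $p_2>1$. By Young's inequality, the right side of (5.6) is at most $C\Lambda$ in $L^2(B_1)$.

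*Comparison with the free kernel.* Since $H^0$ is harmonic in $w$, we have $\int H^0(x,w)\theta(x-w)\,d^2w=\ell$. Write

$$\theta(x-w)=\pi^{-2}\int\hat\theta(\xi)\,e_\xi(x)\,e_{-\xi}(w)\,d^2\xi,$$

and apply (5.5) to $F=e_{-\xi}1_{B_2}$. As $\hat\theta\in L^1$, we obtain

$$\Big\|\int\tilde H(x,w)\,\theta(x-w)\,d^2w-\ell\Big\|_{L^2(B_1)}\le CJ\Lambda .$$

Together with (5.6), this gives $\|\tilde H(x,x)-\ell\|_{L^2(B_1)}\le CJ\Lambda$. Finally, $\sigma H-\tilde H=(\sigma/\Sigma-1)\tilde H$, and this is at most $C\Lambda$ in $L^2(B_1)$. ∎

*Proof of Proposition 5.1.* Let $D(x)=\sigma(x)H(x,x)-\ell$ on $B_{3R}$, and extend it by zero. Then

$$\pi\|D\|_2^2=\int_{B_{4R}}\|D\|^2_{L^2(B(y,1))}\,d^2y .$$

By Lemma 5.5 and (5.2), the good points contribute at most $CJ^3\|Q\|_2^2$. By (5.2), the remaining points form a set of measure at most $CJ^5\|Q\|_2^2$. Since $|D|\le CJ$ by Lemma 5.2, they contribute at most $CJ^7\|Q\|_2^2$. Now use (5.1) and return to the original variable. ∎

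## 6. Recovery of regularity

### 6.1. A deformation that lowers the energy

We prove (1.5), for $\sigma$ smooth and equal to $1$ outside $B_2$. We shall use the elementary inequality $\varpi(\lambda t)\le(1+\lambda)\varpi(t)$.

This inequality allows two reductions. First, we may assume that $r\ge r_0$, for a large constant $r_0(K)$. Second, we may assume that

$$r(\log R)^4\le\delta R \tag{6.1}$$

for a small constant $\delta(K)$. Indeed, if (6.1) fails, then $\varpi(1/r)\le C(\log R)^4\varpi(1/R)$.

Put $g=\sigma^{-1}-1$ and $\mathcal A=\sigma^{-1}\nabla\cdot\sigma\nabla$, and let

$$\mathcal K=\min_{w\in H^1(\mathbb C)}\int\sigma\big(|\nabla w|^2+r^2(w-g)^2\big)\,d^2z .$$

The minimizer $w$ is smooth, solves $\mathcal Aw=r^2(w-g)$, and satisfies $|w|\le K$ by the maximum principle. From

$$\|g(\cdot+a)-g\|_2\le2\|g-w\|_2+|a|\,\|\nabla w\|_2$$

we get

$$r\,\varpi(1/r)\le C\mathcal K^{1/2}. \tag{6.2}$$

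Fix $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$, and let $v=\zeta w$. Then

$$\mathcal Av=r^2(v-g)+e,\qquad e=2\nabla\zeta\cdot\nabla w+w\Delta\zeta .$$

Since $g=0$ outside $B_2$,

$$\|e\|_2+\|\nabla v\|_2+r\|v-g\|_2\le C\mathcal K^{1/2}. \tag{6.3}$$

Define

$$\sigma_t=\sigma\,(1+tv)^2,\qquad 0\le t\le t_0=\frac1{100K}.$$

These conductivities are smooth, take values in $[(2K)^{-1},2K]$, and equal $1$ outside $B_3$. Their potentials are $V_t=V+t\mathcal Av/(1+tv)$. By (6.3),

$$\dot V_t=\frac{\mathcal Av}{(1+tv)^2},\qquad \|\dot V_t\|_2\le Cr\mathcal K^{1/2}, \tag{6.4}$$

and the modulus of continuity $\varpi_t$ of $\sigma_t$ satisfies

$$\varpi_t(1/R)\le\varpi(1/R)+C\mathcal K^{1/2}/R . \tag{6.5}$$

**Lemma 6.1.** *If $r_0$ is large enough, then $\int\dot V_t\,d^2z\le-\mathcal K/4$ for $0\le t\le t_0$.*

*Proof.* Insert $1=\sigma(1+v)+\sigma(g-v)$ in the integral, and integrate by parts in the first of the two resulting terms. This gives

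$$\int\dot V_t=-\int\sigma|\nabla v|^2\,\frac{1+tv-2t(1+v)}{(1+tv)^3}-r^2\int\frac{\sigma(v-g)^2}{(1+tv)^2}+\int\frac{\sigma\,e\,(g-v)}{(1+tv)^2}.$$

For $t\le t_0$, the fraction in the first integral and the factor $(1+tv)^{-2}$ both exceed $1/2$. By the definition of $\mathcal K$, the first two terms therefore add up to at most $-\mathcal K/2$. By (6.3), the last term is at most $C\mathcal K/r$. ∎

Now combine (3.6) with Proposition 5.1, Lemma 6.1, (6.4) and (6.5):

$$\frac d{dt}\mathcal N_t(R)\le-\frac{\log2}{16}\,\mathcal K+Cr\mathcal K^{1/2}(\log R)^4\Big(\varpi(1/R)+\frac{\mathcal K^{1/2}}R\Big).$$

If $\delta$ in (6.1) is small, the term containing $\mathcal K^{1/2}/R$ is absorbed by the first term. Integrate over $[0,t_0]$ and use $\mathcal N_{t_0}(R)\ge0$. We obtain

$$\mathcal K\le CN(2R)+Cr\mathcal K^{1/2}(\log R)^4\varpi(1/R).$$

Hence $\mathcal K^{1/2}\le CN(2R)^{1/2}+Cr(\log R)^4\varpi(1/R)$. With (6.2), this proves (1.5) and completes the proof of Theorem 1.1. ∎

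### 6.2. Sobolev exponents

*Proof of Theorem 1.2.* The last assertion follows from (1.3), Plancherel's theorem in $t$, and the bound $|\tau(k)|\le C|k|$.

On the range of $\sigma$, the functions $\mu$ and $\log\sigma$ are Lipschitz functions of each other. So (a) says that $\varpi(t)=O(t^\alpha)$ for all $\alpha<s$. By a dyadic decomposition, (b) says that $N(R)=O(R^{2-2\alpha})$ for all $\alpha<s$. Thus (1.4) shows that (a) implies (b).

Conversely, assume (b), and fix $\alpha\in(0,s)$. Let $\beta^*$ be the supremum of the exponents $\beta$ for which $\varpi(t)=O(t^\beta)$. By hypothesis $\beta^*>0$.

Suppose that $\beta^*<\alpha$, and take $0<\beta<\beta^*$. Apply (1.5) with $R=r^{1/(1-\alpha+\beta)}$. This gives

$$\varpi(1/r)=O\big(r^{-\beta/(1-\alpha+\beta)}(\log r)^4\big).$$

Letting $\beta\uparrow\beta^*$, we find

$$\beta^*\ge\frac{\beta^*}{1-\alpha+\beta^*}>\beta^*,$$

a contradiction. Hence $\beta^*\ge\alpha$ for every $\alpha<s$, which is (a). ∎

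*Proof of Corollary 1.3.* The upper bound follows from (1.4). For the lower bound, take $r=R(\log R)^{-5/s}$ in (1.5). The last term of (1.5) is then $O(r^{-s}/\log R)$, so $N(2R)\gtrsim r^{2-2s}$ for large $R$. ∎

## 7. Higher order terms and artifacts

In this section $\sigma$ satisfies (1.1), so that $|\tau|\le1$ [3].

*Proof of Theorem 1.4(a).* Take $a\in C_c^\infty(\Omega)$ with $a\ge0$ and $a\not\equiv0$. For small $\lambda>0$ put

$$\mu=\lambda\,a(z)\sum_{j\ge1}2^{-js}\cos(2^{j+1}x_1).$$

This function lies in $C^s$. For large $j$, we have $|\hat\mu|\gtrsim2^{-js}$ on a disc of fixed radius about $k=2^j$. On the same disc, (1.3) gives $|\widehat{\tilde\mu}|\le\pi/|k|\lesssim2^{-j}$. Each of these discs therefore contributes a fixed amount to $\|\tilde\mu-\mu\|^2_{H^s}$. ∎

*Proof of Theorem 1.4(b).* Let $a\in C_c^\infty(\Omega)$ be the sum of two nonnegative bumps of small radius, centered at $0$ and $-1/4$. Let $\theta\ge0$ be such a bump centered at $1/4$, and let $D$ be a small disc containing its support. Write $\theta=\int e_{-\xi}\,\check\theta(\xi)\,d^2\xi$, and define

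$$I_n(\phi)=\int\overline{\tau(n+\xi)}\,\check\theta(\xi)\,d^2\xi=-\frac1\pi\big\langle\bar\partial\tilde\mu,\;e_{-n}\theta\big\rangle ,$$

where $\tau$ and $\tilde\mu$ belong to $\sigma=e^{2\phi}$. If $\tilde\mu\in H^1(D)$, then $I_n\to0$ by the Riemann–Lebesgue lemma. We construct $\phi$ for which this fails.

*One oscillating term.* For smooth $\phi$, take $\phi_0=\phi$ in Section 4, so that $\gamma=0$. The functions $m_\pm=e^h$ associated with $f_\pm$ then satisfy

$$m_\pm=1\pm P(qe_{-k}\overline{m_\pm}),\qquad b_\pm=\pm\frac1\pi\int qe_{-k}\overline{m_\pm}\,d^2z .$$

By (4.1), $|\bar\partial h|=|q|$. So the $m_\pm$ stay bounded and equicontinuous as long as $\|q\|_\infty$ stays bounded.

Fix $\phi^\flat\in C_c^\infty(\Omega)$, and consider

$$\phi_n=\phi^\flat+\frac{2\lambda}n\,a\sin(2nx_1),\qquad k=n+\xi .$$

As $n\to\infty$, we have $qe_{-k}\to\lambda ae_{-\xi}$ weak-$*$ in $L^\infty$. Any limit of $m_\pm$ therefore solves $m=1\pm\lambda P(ae_{-\xi}\overline m)$. For small $\lambda$ this equation has a unique solution, given by a Neumann series that converges uniformly in $\xi$.

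By dominated convergence, $I_n(\phi_n)$ tends to a limit $I_*$ that does not depend on $\phi^\flat$, and

$$I_*=\frac\lambda\pi\int a\theta+\frac{\lambda^3}{\pi^3}\iiint\frac{a(z_1)a(z_2)a(z_3)\,\theta(z_1-z_2+z_3)}{(\bar z_1-\bar z_2)(z_2-z_3)}\,d^2z_1\,d^2z_2\,d^2z_3+O(\lambda^5).$$

The first integral vanishes. In the second, $z_1$ and $z_3$ must be near $0$ and $z_2$ must be near $-1/4$, so the denominator is close to $-1/16$. Hence we can fix a small $\lambda$ for which $I_*\ne0$.

*Infinitely many terms.* Choose $n_1,n_2,\dots$ inductively, with $n_{j+1}\ge2n_j$, and put

$$\phi^{(j)}=2\lambda a\sum_{i\le j}n_i^{-1}\sin(2n_ix_1).$$

Take $n_j$ so large that $|I_{n_i}(\phi^{(j)})|>|I_*|/2$ for all $i\le j$. For $i=j$ this is possible by the previous step. For $i<j$ it is possible by Lemma 2.1, since the new term is uniformly small.

The limit $\phi$ lies in $C^s$ for all $s<1$ and vanishes on $D$. By Lemma 2.1, $|I_{n_i}(\phi)|\ge|I_*|/2$ for all $i$. Thus $\tilde\mu\notin H^1(D)$. ∎

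## 8. Conclusion

For every conductivity with some positive Sobolev regularity, the measured sinogram records the order of the strongest singularities, whatever the contrast and the geometry of the interfaces. This holds although the Born approximation may fail at leading order. The positions of the singularities are less robust: by Theorem 1.4(b), recovering them by back-projection requires a structural prior, such as the conormal one in [12].

Two questions remain open. We do not know whether the logarithms in Theorem 1.1 can be removed, which would give an equivalence of $H^s$ norms. We also do not know whether the hypothesis $\mu\in H^\varepsilon$ is needed in the converse part of Theorem 1.2. It enters only to control the last term of (1.5); Theorem 1.1 itself holds for all bounded measurable conductivities.
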